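\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}
\newcommand{\cbf}{\mathcal{CBF}}
\newcommand{\st}{\mathcal{S}}

\begin{document}

\title{Joint complete monotonicity of Wiener--Hopf factors}
\author{Claude}
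\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kwa\'snicki, the ladder exponent $\kappa^\ua(\tau;\xi)$ of a L\'evy process with completely monotone jumps, and its ratios, are complete Bernstein functions of each variable separately. A joint version is proved: $\kappa^\ua$ and its ratios have double Stieltjes representations. The result extends to arbitrary negative jumps, subject to a sign condition on the exponent. Conversely, the temporal part of the theorem holds for every drift only if the jumps are completely monotone. The two-variable Nevanlinna--Pick property of $\kappa^\ua$ is shown to fail in general, and a necessary and sufficient condition for it is found. It holds for every drift if and only if the L\'evy measure has a density $\nu$ such that $x\nu(x)$ and $\nu(-x)$ are completely monotone.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

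The Wiener--Hopf factors of a L\'evy process depend on a temporal variable $\tau$ and a spatial variable $\xi$. Rogers~\cite{r83} discovered that they are complete Bernstein functions of $\xi$ exactly when the process has completely monotone jumps. The L\'evy--Khintchine exponents of such processes are now known as \emph{Rogers functions}. Kwa\'snicki~\cite[Theorem~1.1]{k13} proved that for a \emph{nearly balanced} Rogers function each factor $\kappa$ is also a complete Bernstein function of $\tau$, and that for $\tau_1\le\tau_2$ and $\xi_1\le\xi_2$ the ratios
\begin{equation}\label{eq:ratios}
 \frac{\kappa(\tau_1;\xi)}{\kappa(\tau_2;\xi)}\,,\qquad\qquad \frac{\kappa(\tau;\xi_1)}{\kappa(\tau;\xi_2)}
\end{equation}
are complete Bernstein functions of the remaining variable. He later removed the balance condition~\cite[Theorem~1.1]{k19}. In all these statements one variable is frozen, and both~\cite{k13} and~\cite{k19} leave the bivariate structure of the factors for further study.

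Here a joint version of this theorem is proved for a larger class of processes, together with a converse. A further natural strengthening, the Nevanlinna--Pick property in two variables, turns out to be false in general, and the processes which have it are identified.

Let $X_t$ be a L\'evy process with L\'evy measure $\nu$ and L\'evy--Khintchine exponent $\Psi$. It is convenient to work with $F(z)=\Psi(iz)$, so that $\ex e^{-zX_t}=e^{-tF(z)}$. For $\tau>0$ and $\re\xi\ge0$, the Laplace exponents of the ladder processes are
\begin{equation}\label{eq:fristedt}
\begin{aligned}
 \kappa^\ua(\tau;\xi)&=\exp\int_0^\infty \ex\bigl(e^{-t}-e^{-\tau t-\xi X_t};\,X_t>0\bigr)\frac{dt}{t}\,,\\
 \kappa^\da(\tau;\xi)&=\exp\int_0^\infty \ex\bigl(e^{-t}-e^{-\tau t+\xi X_t};\,X_t\le0\bigr)\frac{dt}{t}\,.
\end{aligned}
\end{equation}
The event $X_t=0$ matters only for compound Poisson processes. The process has \emph{completely monotone positive jumps} if $\nu$ has a completely monotone (possibly zero) density on $(0,\infty)$. It has \emph{completely monotone jumps} if this is true for both $X_t$ and $-X_t$.

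\begin{definition}
A L\'evy process is \emph{admissible} if it has completely monotone positive jumps and one of the following conditions holds:
\begin{enumerate}[label=(\Alph*)]
\item the negative jumps are also completely monotone, that is, $\Psi$ is a Rogers function;
\item for some $R\ge0$ one has $\ex e^{-RX_1}<\infty$ and $\im F(R+iy)\le0$ for all $y>0$.
\end{enumerate}
\end{definition}

For $R=0$, condition~(B) simply reads $\im\Psi\ge0$ on $(0,\infty)$. Denote by $\cbf_2$ the class of \emph{bivariate complete Bernstein functions}
\begin{equation}\label{eq:cbf2}
 c_0+c_1\tau+c_2\xi+\int_{[0,\infty)^2\setminus\{0\}}\biggl(1-\frac{1}{(1+p\tau)(1+q\xi)}\biggr)M(dp,dq),
\end{equation}
where $c_0,c_1,c_2\ge0$ and $M$ is a nonnegative measure which integrates $\min(1,p+q)$. Denote by $\st_2$ the class of \emph{bivariate Stieltjes functions}
\begin{equation}\label{eq:s2}
 \int_{[0,\infty]^2}\frac{1+p}{1+p\tau}\,\frac{1+q}{1+q\xi}\,N(dp,dq),
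\end{equation}
where $N$ is a finite nonnegative measure.

\begin{theorem}\label{th:joint}
Let $X_t$ be an admissible L\'evy process.
\begin{enumerate}[label=\rm(\alph*)]
\item The function $\kappa^\ua(\tau;\xi)$ belongs to $\cbf_2$.
\item For all $\eta,\sigma>0$, the following functions of $(\tau,\xi)$ belong to $\st_2$:
\begin{equation}\label{eq:quot}
 \frac{1}{\eta-\xi}\biggl(1-\frac{\kappa^\ua(\tau;\xi)}{\kappa^\ua(\tau;\eta)}\biggr),\qquad\qquad
 \frac{1}{\sigma-\tau}\biggl(1-\frac{\kappa^\ua(\tau;\xi)}{\kappa^\ua(\sigma;\xi)}\biggr).
\end{equation}
\item If $\xi,\eta\ge0$ and $0\le\xi_1\le\xi_2$, then $\kappa^\da(\tau;\xi)$, $\kappa^\da(\tau;\xi_1)/\kappa^\da(\tau;\xi_2)$ and $\kappa^\ua(\tau;\xi)\kappa^\da(\tau;\eta)$ are complete Bernstein functions of $\tau$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $g\le1$ is a Stieltjes function, then $1-g$ is a complete Bernstein function, so~(b) implies the assertion about~\eqref{eq:ratios}. Thus Theorem~\ref{th:joint}, applied under~(A) to $X_t$ and $-X_t$, contains the theorems of Kwa\'snicki quoted above. The joint statements are not formal consequences of the separate ones. Indeed, functions in $\cbf_2$ are holomorphic in $\C_*^2$, where $\C_*=\C\setminus(-\infty,0]$, while $\sqrt{\tau+\xi}$ has all the separate properties and no such extension.

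Let $E_1,E_2$ be independent standard exponential variables. Part~(a) says that the L\'evy measure of the bivariate ladder process is a mixture of the laws of $(pE_1,qE_2)$. In particular, it has a jointly completely monotone density in the open quadrant. By the Pecherski--Rogozin identity~\cite{pr69}, $\eta$ times the first function in~\eqref{eq:quot} is the joint Laplace transform of the passage time and the overshoot at an independent exponential level with rate $\eta$. The (possibly defective) law of this pair is therefore a mixture of the same kind.
\end{remark}

\begin{remark}\label{rem:B}
Condition~(B) requires no regularity of the negative jumps, which may be, for example, of a fixed size. If $\ex|X_1|<\infty$, then
\[
 \im F(iy)=y\,\ex X_1-\int_\R(xy-\sin(xy))\nu(dx).
\]
Hence (B) holds if $\ex X_1\le0$ and $\nu((x,\infty))\ge\nu((-\infty,-x))$ for all $x>0$. It also holds if $\ex X_1\le-2\int_{(-\infty,0)}|x|\nu(dx)$. If $\int_{(-\infty,0)}|x|e^{R|x|}\nu(dx)<\infty$ for some $R>0$, then, by~\eqref{eq:T} below, a process with completely monotone positive jumps becomes admissible after adding a Brownian motion with large enough variance.

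Some condition on the negative jumps is necessary. If $N_t$ is a Poisson process, then $\pr(t-N_t>0)$ has jumps, and so for $X_t=t-N_t$ the function $\kappa^\ua(\tau;0)$ is not a complete Bernstein function (Lemma~\ref{lem:cm}).
\end{remark}

Admissibility is not claimed to be necessary for an individual process. Once the drift is allowed to vary, however, the exact range of the theorem can be found. Let $\kappa_b^\ua$ denote the ascending factor of $X_t+bt$. The next result is a temporal counterpart of Rogers's theorem.

\begin{theorem}\label{th:converse}
For an arbitrary L\'evy process, the following conditions are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item $X_t$ has completely monotone jumps;
\item $\kappa_b^\ua\in\cbf_2$ for every $b\in\R$;
\item the set of those $b$ for which $\kappa_b^\ua(\tau;0)$ is a complete Bernstein function of $\tau$ is unbounded both from above and from below.
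\end{enumerate}
\end{theorem}

A half-line of drifts does not suffice in~(c), as the processes $\pm N_t$ show.

Complete Bernstein functions can also be defined by the Nevanlinna--Pick condition in the upper half-plane $\C_\ua$. This suggests a second bivariate notion, the one which appears in the two-variable L\"owner theory~\cite{amy}. A function on $(0,\infty)^2$ will be called a \emph{Pick function} if it extends holomorphically to $\C_*^2$, with nonnegative imaginary part in $\C_\ua^2$. It is natural to expect that $\kappa^\ua$ is a Pick function whenever $\Psi$ is a Rogers function, but this is not so (Proposition~\ref{prop:sector}).

Suppose that $X_t$ has completely monotone jumps and is not deterministic. Then $F$ extends holomorphically to $\C_\ua$, and for $\lambda>0$ the function $\lambda z/F(z)$ maps $\C_\ua$ into itself. Let $\zeta(\lambda)$ be its Denjoy--Wolff point (see Theorem~\ref{th:dw}). If the equation $F(z)=\lambda$ has a solution in $\C_\ua$, then $\zeta(\lambda)$ is this solution.

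\begin{theorem}\label{th:criterion}
Suppose that $X_t$ has completely monotone jumps, and that it is neither deterministic nor a compound Poisson process. Then $\kappa^\ua$ is a Pick function if and only if
\begin{equation}\label{eq:criterion}
 \Arg(s+\zeta(\lambda))\le\Arg(F(-s+i0)-\lambda)\qquad\text{for almost all }(\lambda,s)\in(0,\infty)^2.
\end{equation}
\end{theorem}

When imposed for all drifts, this becomes a simple condition on the L\'evy measure.

\begin{theorem}\label{th:pick}
For an arbitrary L\'evy process, the following conditions are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item $\nu$ has a density such that $x\nu(x)$ and $\nu(-x)$ are completely monotone on $(0,\infty)$;
\item $\kappa_b^\ua$ is a Pick function for every $b\in\R$;
\item $\kappa_b^\ua(\alpha r;\beta r)$ is a complete Bernstein function of $r$ for all $b\in\R$, $\alpha>0$ and $\beta\ge0$.
\end{enumerate}
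\end{theorem}

Finally, the two ratios in~\eqref{eq:ratios} have a companion in which the drift is varied. It characterises the two-sided Thorin class.

\begin{theorem}\label{th:thorin}
For an arbitrary L\'evy process, $\kappa_{b_2}^\ua(\tau;0)/\kappa_{b_1}^\ua(\tau;0)$ is a complete Bernstein function of $\tau$ for all $b_1<b_2$ if and only if $\nu$ has a density such that $x\nu(x)$ and $x\nu(-x)$ are completely monotone on $(0,\infty)$.
\end{theorem}

\begin{remark}
The last two theorems apply to all stable, CGMY and variance gamma processes. If $\kappa^\ua$ is a Pick function, then $\kappa^\ua(g_1(r);g_2(r))$ is a complete Bernstein function for all nonzero complete Bernstein functions $g_1,g_2$. The choice $g_1(r)=\sigma+\alpha r$, $g_2(r)=\beta r$ shows that every positive linear combination of the supremum up to an independent exponential time and the time of this supremum is a mixture of exponential variables.
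\end{remark}

\begin{remark}
Temporal complete monotonicity was found for symmetric processes in~\cite{kmr} and for processes with one-sided jumps in~\cite{bkkk}. The latter paper also contains an infinitesimal form of the `if' part of Theorem~\ref{th:thorin} for subordinators (Proposition~2 there). The rational form of $\kappa^\ua$ used in Section~\ref{sec:elem} is classical for $\tau>0$; see~\cite{kkp,lm}. Formula~\eqref{eq:fractions} is an instance of the identity of Vigon~\cite{vigon} and of Doney and Kyprianou~\cite{dk} for the L\'evy measure of the ladder process. Under~(A), joint complete monotonicity of this measure can also be deduced from that identity and~\cite{k19}.

For Rogers functions, representation~\eqref{eq:exp} is a reparametrised form of formulae obtained in~\cite{k13,k19} by integration along the curve on which $\Psi$ is real. Here it is derived by counting zeros, which is what makes case~(B) accessible. Denjoy--Wolff points are used in a similar way in free probability; see~\cite{bbh}.
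\end{remark}

The article is organised as follows. Section~\ref{sec:ex} treats an explicit example. Classical results are recalled in Section~\ref{sec:pre}, and the classes $\cbf_2$ and $\st_2$ are examined in Section~\ref{sec:cbf}. Theorem~\ref{th:joint} is proved for a dense family of processes in Section~\ref{sec:elem}, and in general in Section~\ref{sec:approx}. Section~\ref{sec:pick} contains the proof of Theorem~\ref{th:criterion}, and Section~\ref{sec:drift} the proofs of the three characterisations.

The lower half-plane is denoted by $\C_\da$. The argument $\Arg$ takes values in $(-\pi,\pi]$, so it is continuous on $\overline{\C}_\ua\setminus\{0\}$, and $\Arg(-\bar z)=\pi-\Arg z$ on this set. The limit of $g(x+i\eps)$ as $\eps\searrow0$ is written $g(x+i0)$. The zero process is counted as a compound Poisson process.

\section{The classical risk process}\label{sec:ex}

Let $X_t+t$ be the compound Poisson process with unit rate and standard exponential jumps, so that $F(z)=-z^2/(1+z)$. With $w(\tau)=\frac12(\tau+\sqrt\tau\sqrt{\tau+4})$,
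\[
 \tau+F(z)=\biggl(1-\frac{1}{(1+w(\tau))(1+z)}\biggr)(w(\tau)-z).
\]
By uniqueness of the Wiener--Hopf factorisation, the first factor is a multiple of $\kappa^\ua(\tau;z)$. By~\eqref{eq:time} below, the constant does not depend on $\tau$. Since $1/(1+w(\tau))$ is the Stieltjes transform of the semicircle law on $[0,4]$, for some $c>0$,
\[
 \frac{\kappa^\ua(\tau;\xi)}{c}=1-\frac{1}{(1+w(\tau))(1+\xi)}
 =\frac{1}{2\pi}\int_0^4\biggl(1-\frac{1}{(1+\tau/\lambda)(1+\xi)}\biggr)\sqrt{\frac{4-\lambda}{\lambda}}\,d\lambda .
\]
This is representation~\eqref{eq:cbf2}. The residue at $\xi=-1$ is a multiple of $1/\kappa^\da(\tau;1)$, a Stieltjes function of $\tau$, and the same mechanism works in general. The example also determines how much of the Pick property is shared by all Rogers functions.

\begin{proposition}\label{prop:sector}
Let $\tau,\xi\in\C_\ua$. The inequality $\im\kappa^\ua(\tau;\xi)\ge0$ holds for every L\'evy process with completely monotone jumps if and only if $\Arg\tau+\Arg\xi\le\pi$.
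\end{proposition}

\begin{proof}
If $\Arg\tau+\Arg\xi\le\pi$, then $(1+p\tau)(1+q\xi)\in\overline{\C}_\ua$ for all $p,q\ge0$, and the inequality follows from Theorem~\ref{th:joint}(a). Otherwise $\im(1/(\tau\xi))>0$. For the above process,
\[
 c^{-1}\kappa^\ua(r\tau;r\xi)=1-\frac{1+o(1)}{r^2\tau\xi}\qquad\text{as }r\to\infty .
\]
The left-hand side is a positive multiple of the ascending factor of $rX_{t/r}$ at $(\tau;\xi)$, and its imaginary part is negative for large $r$.
\end{proof}

\section{Preliminaries}\label{sec:pre}

\subsection{Complete Bernstein functions}
The following facts can be found in~\cite[Chapters~6 and~7]{ssv}. A function $g\ge0$ on $(0,\infty)$ is a complete Bernstein function, $g\in\cbf$ in short, if it has the form~\eqref{eq:cbf2} with $\xi=0$. Equivalently, $g$ extends holomorphically to $\C_*$, with $\im g\ge0$ in $\C_\ua$. The class $\cbf$ is closed under pointwise limits. A positive function $g$ is in $\cbf$ if and only if $1/g$ is a Stieltjes function, that is, $1/g$ has the form~\eqref{eq:s2} with $\xi=1$. Another equivalent condition is that
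\begin{equation}\label{eq:cbfexp}
 \log\frac{g(\tau)}{g(1)}=\frac1\pi\int_0^\infty\biggl(\frac{1}{1+\lambda}-\frac{1}{\tau+\lambda}\biggr)\ph(\lambda)d\lambda
\end{equation}
for some $\ph$ with values in $[0,\pi]$. In this case $0\le\Arg g(\tau)\le\Arg\tau$ in $\C_\ua$, and $\ph(\lambda)$ is the boundary value of $\Arg g$ at $-\lambda$ for almost all $\lambda$.

\begin{lemma}\label{lem:cm}
\begin{enumerate}[label=\rm(\alph*)]
\item If $g\in\cbf$ and $\log(g(\tau)/g(1))=\int_{(0,\infty)}(e^{-t}-e^{-\tau t})L(dt)$ for a nonnegative measure $L$, then $L(dt)$ and $t^{-1}dt-L(dt)$ have completely monotone densities.
\item A vague limit of measures on $(0,\infty)$ with completely monotone densities has a completely monotone density.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiation of~\eqref{eq:cbfexp} and uniqueness of the Laplace transform show that $L$ has density $\frac1\pi\int_0^\infty e^{-\lambda t}\ph(\lambda)d\lambda$. The other measure corresponds to $\pi-\ph$. In~(b) the densities are nonincreasing, hence locally uniformly bounded. By Helly's theorem a subsequence converges pointwise, and pointwise limits preserve complete monotonicity.
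\end{proof}

\subsection{Fluctuation theory}
By~\cite[Chapter~VI]{bertoin}, for $\tau>0$ both factors are Laplace exponents of killed subordinators in the variable $\xi$. In particular, $0<\kappa(\tau;0)\le|\kappa(\tau;\xi)|\le C(\tau)(1+|\xi|)$ when $\re\xi\ge0$. They satisfy
\begin{equation}\label{eq:wh}
 \tau+F(z)=\kappa^\ua(\tau;z)\kappa^\da(\tau;-z),\qquad z\in i\R .
\end{equation}
If $S$ is an independent standard exponential time, then $1/\kappa^\ua(1;\xi)$ and $1/\kappa^\da(1;\xi)$ are the Laplace transforms of $\sup_{t\le S}X_t$ and $-\inf_{t\le S}X_t$. By~\eqref{eq:fristedt},
\begin{equation}\label{eq:time}
 \log\frac{\kappa^\ua(\tau;\xi)}{\kappa^\ua(1;\xi)}=\int_0^\infty\frac{e^{-t}-e^{-\tau t}}{t}\,\ex\bigl(e^{-\xi X_t};\,X_t>0\bigr)dt,
\end{equation}
which tends to $0$ as $\xi\to\infty$.

\begin{lemma}\label{lem:cont}
Suppose that L\'evy processes $X_t^n$ converge in law to $X_t$. Assume that either $X_t$ is not a compound Poisson process, or $X_t^n=X_t-t/n$. Then both factors of $X_t^n$ converge to those of $X_t$ for all $\tau>0$ and $\xi\ge0$.
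\end{lemma}

\begin{proof}
The processes converge in the Skorokhod topology, so their suprema and infima over $[0,S]$ converge in law. This settles the case $\tau=1$. The expectations in~\eqref{eq:time} and in its analogue for $\kappa^\da$ converge for almost all $t$. In the first case this is because $\pr(X_t=0)=0$ for almost all $t$, and in the second because the events $X_t>t/n$ increase to $X_t>0$. Dominated convergence completes the proof.
\end{proof}

\subsection{Denjoy--Wolff points}
The last assertion of the following theorem is due to Heins~\cite{heins}. See~\cite[Section~1]{bbh} for the whole statement.

\begin{theorem}[Denjoy, Wolff, Heins]\label{th:dw}
If $g:\C_\ua\to\C_\ua$ is holomorphic and is not the identity, then there is exactly one point $\zeta\in\overline{\C}_\ua\cup\{\infty\}$ with one of the following properties:
\begin{enumerate}[label=\rm(\roman*)]
\item $\zeta\in\C_\ua$ and $g(\zeta)=\zeta$;
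\item $\zeta\in\R$ and $(g(\zeta+iy)-\zeta)/(iy)$ has a limit in $[0,1]$ as $y\searrow0$;
\item $\zeta=\infty$ and $g(iy)/(iy)$ has a limit in $[1,\infty)$ as $y\to\infty$.
\end{enumerate}
If holomorphic self-maps $g_n$ of $\C_\ua$ converge pointwise to $g$, then the corresponding points $\zeta_n$ converge to $\zeta$.
\end{theorem}

\section{Bivariate complete Bernstein functions}\label{sec:cbf}

The cone $\cbf_2$ contains all complete Bernstein functions of either variable. The cone $\st_2$ contains every product of a Stieltjes function of $\tau$ and a Stieltjes function of $\xi$. Only one further property is needed.

\begin{lemma}\label{lem:closed}
Functions in $\cbf_2$ and $\st_2$ extend holomorphically to $\C_*^2$. If a sequence in one of these classes has a finite limit at each point of a dense subset of $(0,\infty)^2$, then it converges locally uniformly in $\C_*^2$ to a function of the same class.
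\end{lemma}

\begin{proof}
The integrand in~\eqref{eq:cbf2}, divided by its value at $\tau=\xi=1$, is
\[
 \frac{p\tau+q\xi+pq\tau\xi}{p+q+pq}\,\frac{1+p}{1+p\tau}\,\frac{1+q}{1+q\xi}\,.
\]
Consider the topology of locally uniform convergence in $\C_*^2$. The above functions tend to $1$ as $p+q\to\infty$, and their limit points as $p+q\to0$ are $\theta\tau+(1-\theta)\xi$, with $\theta\in[0,1]$. Together with these limits they form a compact set $K$ of holomorphic functions. The class $\cbf_2$ consists precisely of the integrals over $K$ with respect to finite nonnegative measures. The same is true for $\st_2$ and the compact set of integrands in~\eqref{eq:s2}.

Evaluation at a point of $(0,\infty)^2$ is continuous and strictly positive on $K$. Hence the measures representing the given sequence have bounded total mass. By weak compactness, each subsequence has a further subsequence which converges locally uniformly to a function of the class. All these limits agree on a dense subset of $(0,\infty)^2$, and therefore coincide.
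\end{proof}

\section{Wiener--Hopf factorisation for elementary processes}\label{sec:elem}

An admissible process is called \emph{elementary} if $\nu$ is finite,
\begin{equation}\label{eq:elem}
 F(z)=-az^2+\gamma z+\sum_{j=1}^n\frac{m_jz}{z+\rho_j}+\int_{(-\infty,0)}(1-e^{-zx})\nu(dx)
\end{equation}
with $a>0$, $\gamma\in\R$, $n\ge0$, $m_j>0$ and $0<\rho_1<\dots<\rho_n$, and one of the following holds:
\begin{itemize}
\item \emph{type} (A): the integral is a finite sum of terms $mz/(z-\rho)$ with $m,\rho>0$;
\item \emph{type} (B): condition~(B) is satisfied.
\end{itemize}
Let $U=\C_\da$ for type~(A), and $U=\{z\in\C_\da:\re z<R\}$ for type~(B). In both cases $F$ is holomorphic in $U$ and continuous in $\overline U$ away from its real poles. Furthermore, $F(z)=-az^2+O(|z|)$ at infinity, and
\begin{equation}\label{eq:sign}
 \im F\ge0\qquad\text{on }\partial U .
\end{equation}
Throughout this section $X_t$ is elementary.

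\subsection{Zeros}

\begin{lemma}\label{lem:zeros}
For $\tau\in\C_\ua$, the function $\tau+F$ has exactly $n+1$ zeros $z_0(\tau),\dots,z_n(\tau)$ in $U$, counted with multiplicity. They extend holomorphically across $\tau\in(0,\infty)$, where they are negative and satisfy $F'(z_k(\tau))>0$. For some $c>0$ and all $\tau,\xi>0$,
\begin{equation}\label{eq:product}
 \kappa^\ua(\tau;\xi)=c\,\frac{\prod_{k=0}^n(\xi-z_k(\tau))}{\prod_{j=1}^n(\xi+\rho_j)}\,,\qquad\qquad
 \kappa^\da(\tau;\xi)=\frac{\tau+F(-\xi)}{\kappa^\ua(\tau;-\xi)}\,,
\end{equation}
with removable singularities in the second formula.
\end{lemma}

\begin{proof}
By~\eqref{eq:sign}, $\tau+F$ does not vanish on $\partial U$ when $\tau\in\C_\ua$. It tends to infinity at the poles and at infinity. Hence the number of its zeros in $U$ is locally constant, and so constant, in $\tau\in\C_\ua$.

To find this number, let $\tau=it$ with $t\to\infty$. The zeros then approach the poles or infinity. Near a pole $x$ with residue $r$ there is exactly one zero, equal to $x+ir/t+O(t^{-2})$. It lies in $U$ if and only if $r<0$, that is, if and only if $x$ is one of the points $-\rho_j$. The large zeros stay within a bounded distance of $\pm\sqrt{it/a}$, and by Rouch\'e's theorem exactly one of them is in $U$. The total is $n+1$.

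Now let $\tau>0$. The integral in~\eqref{eq:elem} is concave on $(-\infty,0]$ and vanishes at $0$. Therefore $(\tau+F(x))/x$ has a negative derivative for $x<0$. It decreases from $\infty$ to $-\infty$ on each of the $n+1$ intervals into which the poles divide $(-\infty,0)$. Each interval thus contains exactly one zero of $\tau+F$, and $F'>0$ there. These simple zeros depend holomorphically on $\tau$ and move into $U$ when $\tau$ moves into $\C_\ua$, so they are the points $z_k(\tau)$.

A zero in $U$ would survive this perturbation, so for $\tau>0$ there is none. By symmetry, and because $\re F\ge0$ on $i\R$, the points $z_k(\tau)$ are the only zeros with $\re z\le0$.

Let $Q(z)$ be the quotient of products in~\eqref{eq:product}. By~\eqref{eq:wh}, the functions
\[
 \frac{\kappa^\ua(\tau;z)}{Q(z)}\quad(\re z\ge0),\qquad\qquad \frac{\tau+F(z)}{Q(z)\kappa^\da(\tau;-z)}\quad(\re z\le0)
\]
agree on $i\R$. Together they define an entire function of polynomial growth with no zeros, that is, a constant $c(\tau)$. Letting $\xi\to\infty$ in~\eqref{eq:time} gives $c(\tau)=c(1)$.
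\end{proof}

Symmetric polynomials of the zeros are holomorphic in $\tau$. Thus~\eqref{eq:product} extends $\kappa^\ua(\tau;\xi)$, and $\kappa^\da(\tau;\xi)$ for $\xi\ne\rho_1,\dots,\rho_n$, to holomorphic functions of $\tau\in\C_\ua$ with no zeros.

\subsection{Boundary values}
The key observation is that when $\tau$ reaches the negative half-line, at most one of the zeros fails to be a negative number.

\begin{lemma}\label{lem:exp}
There is a function $\zeta(\lambda)\in\overline{\C}_\ua\setminus\{0\}$, defined for almost all $\lambda>0$, such that for $\tau>0$ and $\xi\ge0$,
\begin{equation}\label{eq:exp}
\begin{aligned}
 \log\frac{\kappa^\ua(\tau;\xi)}{\kappa^\ua(1;\xi)}&=\frac1\pi\int_0^\infty\biggl(\frac1{1+\lambda}-\frac1{\tau+\lambda}\biggr)\Arg\bigl(\xi-\overline{\zeta(\lambda)}\bigr)d\lambda,\\
 \log\frac{\kappa^\da(\tau;\xi)}{\kappa^\da(1;\xi)}&=\frac1\pi\int_0^\infty\biggl(\frac1{1+\lambda}-\frac1{\tau+\lambda}\biggr)\Arg\bigl(\xi+\zeta(\lambda)\bigr)d\lambda .
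\end{aligned}
\end{equation}
For type~{\rm(A)}, $F(\zeta(\lambda))=\lambda$, and $\zeta(\lambda)F'(\zeta(\lambda))\ge0$ whenever $\zeta(\lambda)$ is real.
\end{lemma}

\begin{proof}
\emph{Part I.} Almost every $\lambda>0$ has two properties: it is not a critical value of $F$ on $(-\infty,0)$, and the Nevanlinna--Pick function $-\sum_kz_k(\tau)$ has a limit at $-\lambda+i0$. Fix such $\lambda$. The zeros $z_k(-\lambda+i\eps)$ stay bounded and away from the poles as $\eps\searrow0$. Let $z_0,\dots,z_n\in\overline U$ be their limits along a sequence. Then $F(z_k)=\lambda$, and in particular $z_k\ne0$.

Near each negative solution $x$ of $F(x)=\lambda$ there is exactly one zero of $-\lambda+i\eps+F$, and it lies in $U$ if and only if $F'(x)>0$. Hence $x$ occurs among the $z_k$ once if $F'(x)>0$, and does not occur if $F'(x)<0$.

The poles divide $(-\infty,0)$ into $n+1$ intervals. On the rightmost one, $F$ goes from $-\infty$ to $0<\lambda$. On each of the other $n$, it goes from $-\infty$ to $\infty$. Consequently, if $d$ negative solutions have $F'<0$, then $n+d$ have $F'>0$. There are only $n+1$ points $z_k$, so $d\le1$.
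\begin{itemize}
\item If $d=1$, all $z_k$ are negative. Let $\zeta(\lambda)$ be the negative solution with $F'<0$.
\item If $d=0$, exactly one of the points, say $z_0$, is not negative. Let $\zeta(\lambda)=\bar z_0$.
\end{itemize}
Since $\sum_kz_k$ does not depend on the chosen sequence, neither does the collection $z_0,\dots,z_n$. For type~(A), if $d=0$ and $z_0>0$, then $F'(z_0)\ge0$, because otherwise the only zero near $z_0$ would lie in $\C_\ua$. This gives the last assertion of the lemma.

\emph{Part II.} Fix $\xi>0$ different from all $\rho_j$, and let $N_0$ be the number of poles in $(-\xi,0)$. For $\tau\in\C_\ua$ put
\begin{equation}\label{eq:h}
\begin{aligned}
 h^\ua(\tau;\xi)&=\sum_{k=0}^n\Arg(\xi-z_k(\tau)),\\
 h^\da(\tau;\xi)&=\Arg(\tau+F(-\xi))-\sum_{k=0}^n\Arg(-\xi-z_k(\tau))+\pi N_0 .
\end{aligned}
\end{equation}
By~\eqref{eq:product}, these are continuous branches of the arguments of $\kappa^\ua$ and $\kappa^\da$. Hence they are bounded harmonic functions of $\tau$. The boundary value of $h^\ua$ is $0$ on $(0,\infty)$. By Part~I, it is $\Arg(\xi-\overline{\zeta(\lambda)})$ at almost every $-\lambda<0$; if $d=1$, both quantities are zero.

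To treat $h^\da$, let $N_\pm(v)$ be the number of solutions of $F(x)=v$ in $(-\xi,0)$ with $\pm F'(x)>0$. Following the sign of $F(x)-v$ as $x$ decreases from $0$ to $-\xi$, one finds that for almost all $v\in\R$,
\[
 \ind_{\{F(-\xi)<v\}}=\ind_{\{v>0\}}+N_+(v)-N_-(v)-N_0 .
\]
At $\tau=-v+i0$, the first term of $h^\da$ is $\pi$ times the left-hand side. The negative points $z_k$ contribute $-\pi N_+(v)$. If $v<0$, then $N_-(v)=0$, and so the boundary value is $0$. If $v=\lambda>0$, the boundary value is
\[
 \pi-\pi N_-(\lambda)\quad\text{when }d=1,\qquad\qquad \pi-\Arg(-\xi-z_0)\quad\text{when }d=0 .
\]
In both cases it equals $\Arg(\xi+\zeta(\lambda))$.

By Poisson's formula, $h^\ua$ and $h^\da$ are the imaginary parts of the right-hand sides of~\eqref{eq:exp}. Thus in each formula the two sides differ by a real constant, and $\tau=1$ shows that this constant is zero. The remaining values of $\xi\ge0$ follow by continuity and dominated convergence.
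\end{proof}

\subsection{Partial fractions}

\begin{lemma}\label{lem:elem}
Theorem~\ref{th:joint} holds for elementary processes.
\end{lemma}

\begin{proof}
For $\zeta\in\overline{\C}_\ua\setminus\{0\}$, the functions $\Arg(\xi+\zeta)$ and $\Arg(\xi-\bar\zeta)$ take values in $[0,\pi]$ and are nonincreasing in $\xi$. Their sum at $\xi=0$ is $\pi$. Comparing~\eqref{eq:exp} with~\eqref{eq:cbfexp}, one obtains part~(c), and also that $\kappa^\ua(\tau;\xi)$ is a complete Bernstein function of $\tau$.

The residue of $F$ at $-\rho_j$ is $-m_j\rho_j$. Hence, by~\eqref{eq:product},
\begin{equation}\label{eq:fractions}
 \kappa^\ua(\tau;\xi)=c\xi+A(\tau)-\sum_{j=1}^n\frac{m_j}{\kappa^\da(\tau;\rho_j)}\,\frac{\rho_j}{\xi+\rho_j}\,,
\end{equation}
where $A(\tau)=-c\sum_kz_k(\tau)-c\sum_j\rho_j$. The function $A$ maps $\C_\ua$ into $\C_\ua$. Setting $\xi=0$ shows that $A(\tau)\ge\sum_jm_j/\kappa^\da(\tau;\rho_j)$ for $\tau>0$. Therefore $A\in\cbf$, and the Stieltjes functions $m_j/\kappa^\da(\tau;\rho_j)$ are bounded. It follows that
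\[
 \frac{m_j}{\kappa^\da(\tau;\rho_j)}=\int_{[0,\infty)}\frac{M_j(dp)}{1+p\tau}
\]
for nonnegative measures $M_j$ whose masses add up to a number $A_0\le A(0^+)$. Now
\[
 \kappa^\ua(\tau;\xi)=c\xi+(A(\tau)-A_0)+\sum_{j=1}^n\int_{[0,\infty)}\biggl(1-\frac{1}{(1+p\tau)(1+\xi/\rho_j)}\biggr)M_j(dp),
\]
and $A-A_0\in\cbf$. This proves~(a).

By~\eqref{eq:fractions}, the first function in~\eqref{eq:quot} equals
\[
 \frac{c}{\kappa^\ua(\tau;\eta)}+\sum_{j=1}^n\frac{m_j\rho_j}{\eta+\rho_j}\,\frac{1}{\kappa^\ua(\tau;\eta)\kappa^\da(\tau;\rho_j)}\,\frac{1}{\xi+\rho_j}\,,
\]
which belongs to $\st_2$ by~(c).

The second function is rational in $\xi$, vanishes at infinity, and has simple poles at the points $x_k=z_k(\sigma)<0$. By~\eqref{eq:product},
\[
 \kappa^\ua(\tau;x_k)=\frac{\tau-\sigma}{\kappa^\da(\tau;-x_k)}\,,\qquad\qquad
 \partial_\xi\kappa^\ua(\sigma;x_k)=\frac{F'(x_k)}{\kappa^\da(\sigma;-x_k)}\,.
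\]
This function is therefore equal to
\[
 \sum_{k=0}^n\frac{\kappa^\da(\sigma;-x_k)}{F'(x_k)}\,\frac{1}{\kappa^\da(\tau;-x_k)}\,\frac{1}{\xi-x_k}\,.
\]
Since $F'(x_k)>0$, it belongs to $\st_2$, again by~(c).
\end{proof}

\section{Extension to admissible processes}\label{sec:approx}

If $X_t$ has completely monotone positive jumps, then, by Bernstein's theorem, $\nu$ has density $\int_{(0,\infty)} q^{-1}e^{-x/q}m(dq)$ on $(0,\infty)$, where $m$ integrates $\min(1,q^2)$. Thus, for some $a\ge0$ and $\gamma\in\R$,
\begin{equation}\label{eq:lk}
\begin{aligned}
 F(z)=-az^2+\gamma z&+\int_{(0,\infty)}\Bigl(\frac{qz}{1+qz}-qz\ind_{\{q<1\}}\Bigr)m(dq)\\
 &+\int_{(-\infty,0)}\bigl(1-e^{-zx}-zx\ind_{\{x>-1\}}\bigr)\nu(dx).
\end{aligned}
\end{equation}
Under~(A), with a different $\gamma$ and with $m$ extended to $q<0$,
\begin{equation}\label{eq:rogers}
 F(z)=-az^2+\gamma z+\int_{\R\setminus\{0\}}\Bigl(\frac{qz}{1+qz}-qz\ind_{\{|q|<1\}}\Bigr)m(dq).
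\end{equation}

\begin{lemma}\label{lem:approx}
An admissible process which satisfies {\rm(A)} or {\rm(B)} is a limit in law of elementary processes of the corresponding type.
\end{lemma}

\begin{proof}
Under~(A), restrict $m$ in~\eqref{eq:rogers} to $\delta\le|q|\le1/\delta$ and absorb the linear term into $\gamma$. Then approximate $m$ weakly by finitely supported measures, and slightly increase $a$.

Under~(B), one has to preserve nonnegativity of $T(y)=-y^{-1}\im F(R+iy)$. By~\eqref{eq:lk},
\begin{equation}\label{eq:T}
\begin{aligned}
 T(y)=2aR-\gamma&+\int_{(0,\infty)}\biggl(q\ind_{\{q<1\}}-\frac{q}{|1+q(R+iy)|^2}\biggr)m(dq)\\
 &+\int_{(-\infty,0)}\biggl(x\ind_{\{x>-1\}}-e^{-Rx}\,\frac{\sin(xy)}{y}\biggr)\nu(dx).
\end{aligned}
\end{equation}
Fix $\eps>0$. Replace $a$ by $a+\eps$ and $\gamma$ by $\gamma-3\eps$, so that $T\ge3\eps$. Three further modifications follow. Each can be made so small that it changes $F$ by at most $\eps$ on the segment $[-i/\eps,i/\eps]$.

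First, delete the part of $\nu$ in $(-\delta,0)$. The last integrand in~\eqref{eq:T} is at most $|x|(e^{R|x|}-1)$ on $(-1,0)$. Hence $T\ge2\eps$ if $\delta$ is small. The last integral now has a finite limit as $y\to\infty$.

Second, delete the part of $m$ in $(0,\delta')$, where $\delta'<1$, and call the resulting function $T_{\delta'}$. For $q<1$ the first integrand is nonnegative and increasing in $y$, and it is $O(q^2)$ uniformly in $y\le1$. Thus $T_{\delta'}\to T$ uniformly on $(0,1]$ as $\delta'\searrow0$. On the compact interval $[1,\infty]$ the functions $T_{\delta'}$ are continuous. They increase to $T$, also at infinity, where $T(\infty)=\lim_{y\to\infty}T(y)\in[2\eps,\infty]$ by monotone convergence. The open sets $\{T_{\delta'}>\eps\}$ therefore increase and cover $[1,\infty]$. It follows that $T_{\delta'}>\eps$ on $(0,\infty)$ for small $\delta'$.

Third, delete the part of $m$ in a neighbourhood of infinity, which only increases $T$. Absorb the linear term into $\gamma$, and replace the remaining finite measure $m$ by a finitely supported one. The functions $q\mapsto q|1+q(R+iy)|^{-2}$ are Lipschitz with constant $3$ for all $y$. So this can be done with $T$ changed by at most $\eps$.

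The resulting process is elementary of type~(B), and it converges in law to $X_t$ as $\eps\searrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:joint}]
All assertions are preserved under pointwise convergence of the factors. For~(a) and~(b) this is Lemma~\ref{lem:closed}, the functions in~\eqref{eq:quot} being convergent where $\xi\ne\eta$ and $\tau\ne\sigma$. For~(c) it is the corresponding property of $\cbf$.

If $X_t$ is not a compound Poisson process, the theorem follows from Lemmas~\ref{lem:elem}, \ref{lem:approx} and~\ref{lem:cont}. Otherwise, the processes $X_t-t/n$ are admissible and are not compound Poisson processes, and Lemma~\ref{lem:cont} applies once more.
\end{proof}

\section{The Nevanlinna--Pick property}\label{sec:pick}

In this section $X_t$ has completely monotone jumps, and it is neither deterministic nor a compound Poisson process. Formula~\eqref{eq:rogers} extends $F$ to $\C_\ua$ and shows that $-F(z)/z$ maps $\C_\ua$ into itself. Hence so does
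\[
 g_\lambda(z)=\lambda z/F(z),\qquad\lambda>0 .
\]
It also follows that $F(-s+i0)$ exists and lies in $\overline{\C}_\ua$ for almost all $s>0$. Since $F(0)=0$, the map $g_\lambda$ is not the identity. Fix elementary processes $X_t^l$ of type~(A) which converge in law to $X_t$.

\begin{lemma}\label{lem:dw}
The Denjoy--Wolff point $\zeta(\lambda)$ of $g_\lambda$ is different from $0$ and $\infty$, and~\eqref{eq:exp} holds for $X_t$ with this function $\zeta$.
\end{lemma}

\begin{proof}
One has $g_\lambda(iy)/(iy)=\lambda/\Psi(-y)$. This is unbounded as $y\searrow0$, so $\zeta(\lambda)\ne0$. A nonzero limit as $y\to\infty$ would make $\Psi$ bounded, and $X_t$ a compound Poisson process. Hence $\zeta(\lambda)\ne\infty$.

For an elementary process of type~(A), the point $\zeta$ constructed in Lemma~\ref{lem:exp} is a fixed point of $g_\lambda$. If it is real, then $0\le g_\lambda'(\zeta)=1-\zeta F'(\zeta)/\lambda\le1$. It is therefore the Denjoy--Wolff point.

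The maps associated with $X_t^l$ converge to $g_\lambda$ on $(0,i\infty)$, and so in $\C_\ua$ by Vitali's theorem. By Theorem~\ref{th:dw}, their Denjoy--Wolff points converge to $\zeta(\lambda)$. A real number $x\ne0$ equals $\zeta(\lambda)$ for at most one $\lambda$, because then $\lambda g_1(x+i0)=x$. Thus, for every $\xi\ge0$, the integrands in~\eqref{eq:exp} converge almost everywhere. The result follows by dominated convergence and Lemma~\ref{lem:cont}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
By Theorem~\ref{th:joint} for $X_t$ and $-X_t$, both factors are holomorphic in $\C_*^2$. Identity~\eqref{eq:wh} therefore extends to all $\tau,z\in\C_\ua$. Fix $\tau\in\C_\ua$. We claim that
\begin{equation}\label{eq:omit}
 \kappa^\ua(\tau;\xi)\notin(-\infty,0]\qquad\text{for }\xi\in\C_\ua .
\end{equation}
For an elementary process, the function $\sum_k\Arg(\xi-z_k(\tau))-\sum_j\Arg(\xi+\rho_j)$ is a bounded harmonic branch of the argument of $\kappa^\ua(\tau;\xi)$ in $\xi\in\C_\ua$. By~\eqref{eq:h}, its boundary values at $s>0$ and at $-s$ are
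\[
 h^\ua(\tau;s)\qquad\text{and}\qquad\Arg(\tau+F(-s))-h^\da(\tau;s).
\]
The Poisson integrals $h^\ua$ and $h^\da$ lie in $[0,\Arg\tau]$. So the boundary values, and hence the branch itself, lie in $(-\pi,\pi)$. This proves~\eqref{eq:omit} for $X_t^l$.

By Lemmas~\ref{lem:cont} and~\ref{lem:closed} and Hurwitz's theorem, either~\eqref{eq:omit} holds for $X_t$, or $\kappa^\ua(\tau;\xi)$ is constant in $\xi$. In the latter case the constant is $\kappa^\ua(\tau;1)\notin(-\infty,0]$. The claim follows.

Thus $\Arg\kappa^\ua(\tau;\xi)$ is a bounded harmonic function of $\xi\in\C_\ua$. Its boundary values on $(0,\infty)$ are nonnegative. By~\eqref{eq:wh}, its boundary value at almost every $-s<0$ is
\[
 u_s(\tau)=\Arg(\tau+F(-s+i0))-\Arg\kappa^\da(\tau;s).
\]
No multiple of $2\pi$ appears, because both terms lie in $[0,\pi)$. Since $u_s$ is continuous in $\tau$, the function $\kappa^\ua$ is a Pick function if and only if $u_s\ge0$ in $\C_\ua$ for almost all $s$.

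For fixed $s$, the function $u_s$ is bounded and harmonic in $\C_\ua$, with nonnegative boundary values on $(0,\infty)$. By Lemma~\ref{lem:dw}, its boundary value at almost every $-\lambda<0$ is $\Arg(F(-s+i0)-\lambda)-\Arg(s+\zeta(\lambda))$. This gives~\eqref{eq:criterion}.
\end{proof}

\section{Applications to processes with variable drift}\label{sec:drift}

The necessity parts of the three characterisations rest on one observation: a large drift reveals the small-time behaviour of the process. If $\phi$ is bounded, vanishes near $0$ and is continuous $\nu$-almost everywhere, then, by~\cite[Corollary~8.9]{sato},
\begin{equation}\label{eq:small}
 \lim_{t\searrow0}t^{-1}\ex\phi(X_t)=\int_\R\phi(x)\nu(dx).
\end{equation}
In particular, $t^{-1}\pr(|X_t|\ge\delta)$ is bounded in $t>0$ for each $\delta>0$.

\subsection{Completely monotone jumps}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
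Theorem~\ref{th:joint} shows that (a) implies~(b), and clearly (b) implies~(c).

Suppose that $\kappa_b^\ua(\tau;0)$ is a complete Bernstein function. By~\eqref{eq:time} and Lemma~\ref{lem:cm}(a), both $t^{-1}\pr(X_t+bt>0)$ and $t^{-1}\pr(X_t+bt\le0)$ agree almost everywhere with completely monotone functions.

Let $b=-v\to-\infty$ within the set described in~(c), and substitute $t=y/v$. By~\eqref{eq:small},
\[
 \frac vy\,\pr(X_{y/v}>y)\to\nu((y,\infty))
\]
for almost all $y>0$, and the convergence is locally bounded. By Lemma~\ref{lem:cm}(b), the monotone function $\nu((y,\infty))$ is completely monotone. Hence $\nu$ has a completely monotone density on $(0,\infty)$. The negative jumps are handled in the same way, with $b=v\to\infty$ and $\pr(X_{y/v}\le-y)$.
\end{proof}

\subsection{Thorin-type conditions}
Suppose that $x\nu(x)=\int_{(0,\infty)}e^{-\rho x}\mu(d\rho)$ for $x>0$. By Frullani's integral, the contribution of positive jumps to $F$ is, up to a real multiple of $z$,
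\begin{equation}\label{eq:thorin}
 \int_{(0,\infty)}\Bigl(\log\Bigl(1+\frac z\rho\Bigr)-\frac{z}{1+\rho}\Bigr)\mu(d\rho).
\end{equation}
Its derivative has nonpositive imaginary part in $\C_\ua$. If $x\nu(-x)$ is completely monotone, the same holds for the contribution of negative jumps, which is obtained by replacing $z$ with $-z$.

Real Denjoy--Wolff points can be avoided by a perturbation. Let $X_t$ have completely monotone jumps, and let $X_t^\eps$ be the sum of $X_t$ and an independent Cauchy process with exponent $\eps|y|$. Then Section~\ref{sec:pick} applies to $X_t^\eps$, and $F_\eps(z)=F(z)-i\eps z$ in $\C_\ua$. Since $\im(-F_\eps(z)/z)\ge\eps$, the values of $\lambda z/F_\eps(z)$ lie in the closed disc with diameter $[0,i\lambda/\eps]$. So does the Denjoy--Wolff point $\zeta(\lambda)$, which is nonzero by Lemma~\ref{lem:dw}. Therefore, for $X_t^\eps$,
\begin{equation}\label{eq:interior}
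 \text{$\zeta(\lambda)$ is the unique solution of $F_\eps(\zeta)=\lambda$ in $\C_\ua$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:pick}]
Assume~(a). This condition does not involve the drift, so it suffices to prove~(b) for $b=0$. If $X_t$ is a compound Poisson process, then it has no positive jumps, because $x\nu(x)$ is nonincreasing and $\nu$ is finite. In this case $\kappa^\ua=1$. Otherwise, by Lemmas~\ref{lem:cont} and~\ref{lem:closed}, it is enough to verify~\eqref{eq:criterion} for $X_t^\eps$.

Let $\zeta=\zeta(\lambda)$ be as in~\eqref{eq:interior}, and let $s>0$ be such that $F(-s+i0)$ exists. Put
\[
 D=\frac{F_\eps(-s+i0)-F_\eps(\zeta)}{s+\zeta}\,.
\]
Write $F_\eps=F_1+F_2$, where $F_2$ is the integral over $q<0$ in~\eqref{eq:rogers}. By~\eqref{eq:thorin}, $\im F_1'\le-\eps$ in $\C_\ua$. For $z\in\C_\ua$, the quotient $(F_1(z)-F_1(\zeta))/(\zeta-z)$ is the average of $-F_1'$ over $[z,\zeta]$. Hence the contribution of $F_1$ to $\im D$ is at least $\eps$. The contribution of $F_2$ to $D$ is
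\[
 \int_{(-\infty,0)}\biggl(\frac{|q|}{(1+|q|s)(1-|q|\zeta)}-|q|\ind_{\{|q|<1\}}\biggr)m(dq),
\]
and its imaginary part is nonnegative. Thus $D\in\C_\ua$.

The product $(s+\zeta)D=F_\eps(-s+i0)-\lambda$ lies in $\overline{\C}_\ua$, while $\Arg(s+\zeta)+\Arg D\in(0,2\pi)$. It follows that
\[
 \Arg(F_\eps(-s+i0)-\lambda)=\Arg(s+\zeta)+\Arg D>\Arg(s+\zeta).
\]
By Theorem~\ref{th:criterion}, (b) is proved.

Condition~(b) implies~(c) directly when $\beta>0$, and by passing to the limit when $\beta=0$.

Assume~(c). The case $\beta=0$ and Theorem~\ref{th:converse} show that $X_t$ has completely monotone jumps. For $v>0$, consider the complete Bernstein function $g(r)=\kappa_{-v}^\ua(vr;r)$. By~\eqref{eq:fristedt},
\[
 \log\frac{g(r)}{g(1)}=\int_{(0,\infty)}(e^{-x}-e^{-rx})L_v(dx),\qquad
 L_v(E)=\int_0^\infty\pr(X_t\in E,\ X_t>vt)\,\frac{dt}{t}\,.
\]
By Lemma~\ref{lem:cm}(a), $L_v$ has a completely monotone density. Let $\phi$ be continuous, with compact support in $(0,\infty)$. By~\eqref{eq:small} and bounded convergence, as $v\to\infty$,
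\[
 v\int\phi\,dL_v=\int_0^\infty\frac vy\,\ex\bigl(\phi(X_{y/v});\,X_{y/v}>y\bigr)dy\ \to\ \int_0^\infty\int_y^\infty\phi(x)\nu(x)\,dx\,dy .
\]
The limit is $\int_0^\infty\phi(x)\,x\nu(x)dx$. By Lemma~\ref{lem:cm}(b), $x\nu(x)$ is completely monotone, which proves~(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:thorin}]
Suppose that $x\nu(x)$ and $x\nu(-x)$ are completely monotone. If $X_t+bt$ is a compound Poisson process for some $b$, then $\nu=0$, the process is deterministic, and the ratio is $1$ or $\tau$. Otherwise, by Lemma~\ref{lem:cont}, it suffices to consider $X_t^\eps$.

By~\eqref{eq:thorin}, $\im F_\eps'<0$ in $\C_\ua$. By~\eqref{eq:interior}, the point $\zeta_b=\zeta_b(\lambda)$ associated with $X_t^\eps+bt$ is the unique solution of $F_\eps(\zeta)+b\zeta=\lambda$ in $\C_\ua$. The implicit function theorem gives
\[
 \frac{\partial}{\partial b}\Arg\zeta_b=-\im\frac{1}{F_\eps'(\zeta_b)+b}<0 .
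\]
By~\eqref{eq:exp} with $\xi=0$, the ratio has representation~\eqref{eq:cbfexp} with $\ph=\Arg\zeta_{b_1}-\Arg\zeta_{b_2}\in[0,\pi]$. Hence it is a complete Bernstein function.

Conversely, suppose that all the ratios are complete Bernstein functions. By~\eqref{eq:time} and Lemma~\ref{lem:cm}(a), $t^{-1}\pr(-b_2t<X_t\le-b_1t)$ agrees almost everywhere with a completely monotone function. Take $b_2=-v$, $b_1=-(1+\delta)v$ and $t=y/v$, and let $v\to\infty$. As in the proof of Theorem~\ref{th:converse}, the measure
\[
 \delta^{-1}\nu\bigl((y,(1+\delta)y]\bigr)dy
\]
has a completely monotone density. As $\delta\searrow0$, it converges vaguely on $(0,\infty)$ to $y\nu(dy)$, and Lemma~\ref{lem:cm}(b) applies. The choice $b_1=v$, $b_2=(1+\delta)v$ gives the same conclusion for the negative jumps.
\end{proof}

\begin{thebibliography}{00}

\bibitem{amy}
J.~Agler, J.~E.~McCarthy, N.~J.~Young,
\emph{Operator monotone functions and L\"owner functions of several variables}.
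Ann. of Math. 176(3) (2012): 1783--1826.

\bibitem{bbh}
S.~Belinschi, H.~Bercovici, C.-W.~Ho,
\emph{On the convergence of Denjoy--Wolff points}.
arXiv:2203.16728.

\bibitem{bertoin}
J.~Bertoin,
\emph{L\'evy Processes}.
Cambridge Univ. Press, Cambridge, 1996.

\bibitem{bkkk}
J.~Burridge, A.~Kuznetsov, M.~Kwa\'snicki, A.~E.~Kyprianou,
\emph{New families of subordinators with explicit transition probability semigroup}.
Stoch. Proc. Appl. 124(10) (2014): 3480--3495.

\bibitem{dk}
R.~A.~Doney, A.~E.~Kyprianou,
\emph{Overshoots and undershoots of L\'evy processes}.
Ann. Appl. Probab. 16(1) (2006): 91--106.

\bibitem{heins}
M.~H.~Heins,
\emph{On the iteration of functions which are analytic and single-valued in a given multiply-connected region}.
Amer. J. Math. 63 (1941): 461--480.

\bibitem{kkp}
A.~Kuznetsov, A.~E.~Kyprianou, J.~C.~Pardo,
\emph{Meromorphic L\'evy processes and their fluctuation identities}.
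Ann. Appl. Probab. 22(3) (2012): 1101--1135.

\bibitem{k13}
M.~Kwa\'snicki,
\emph{Rogers functions and fluctuation theory}.
Preprint, 2013, arXiv:1312.1866.

\bibitem{k19}
M.~Kwa\'snicki,
\emph{Fluctuation theory for L\'evy processes with completely monotone jumps}.
Electron. J. Probab. 24 (2019): 1--40.

\bibitem{kmr}
M.~Kwa\'snicki, J.~Ma{\l}ecki, M.~Ryznar,
\emph{Suprema of L\'evy processes}.
Ann. Probab. 41(3B) (2013): 2047--2065.

\bibitem{lm}
A.~L.~Lewis, E.~Mordecki,
\emph{Wiener--Hopf factorization for L\'evy processes having positive jumps with rational transforms}.
J. Appl. Probab. 45(1) (2008): 118--134.

\bibitem{pr69}
E.~A.~Pecherski, B.~A.~Rogozin,
\emph{On joint distributions of random variables associated with fluctuations of a process with independent increments}.
Theory Probab. Appl. 14(3) (1969): 410--423.

\bibitem{r83}
L.~C.~G.~Rogers,
\emph{Wiener--Hopf factorization of diffusions and L\'evy processes}.
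Proc. London Math. Soc. 47(3) (1983): 177--191.

\bibitem{sato}
K.~Sato,
\emph{L\'evy Processes and Infinitely Divisible Distributions}.
Cambridge Univ. Press, Cambridge, 1999.

\bibitem{ssv}
R.~Schilling, R.~Song, Z.~Vondra\v{c}ek,
\emph{Bernstein Functions: Theory and Applications}.
De Gruyter, Berlin, 2012.

\bibitem{vigon}
V.~Vigon,
\emph{Votre L\'evy rampe-t-il?}
J. London Math. Soc. 65(1) (2002): 243--256.

\end{thebibliography}
\end{document}
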